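# Range-Restricted Interpolation: Exact Conditions and Size Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two first-order formulas have a range-restricted Craig-Lyndon interpolant, and bound its size. For arbitrary inputs, existence is equivalent to a single first-order entailment. This holds with function symbols, and also with equality and constants. The criterion replaces the side conditions on free variables in a theorem of Wernhard, which turn out to be insufficient. For range-restricted inputs, the interpolant is computed in polynomial time from any closed clausal tableau, as a DAG of at most quadratic size. Two lower bounds delimit this construction. Without sharing of subformulas, a tableau of size $s$ can force interpolants of size $2^{s/\mathrm{polylog}\,s}$. Even with sharing, a ground resolution proof of size $s$ can force size $2^{s^\varepsilon}$.

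## 1 Introduction

We study Craig-Lyndon interpolants that are range-restricted in the sense of Van Gelder and Topor [15]. The motivation is query reformulation. Given a knowledge base $K$ and a query $Q$, one seeks a formula $R$ over a target vocabulary with $K\models Q\leftrightarrow R$. If $K',Q'$ are copies in which the other symbols are renamed, the interpolants of $K\land Q$ and $K'\to Q'$ are such formulas [6]. Range-restriction guarantees that $R$ can be evaluated on a database.

The main theorem of Wernhard [18] passes range-restriction from the inputs to an interpolant. Its three parts concern universal variables, sentences, and formulas with free variables. The third has side conditions that exclude, for example, purely negative clauses in $K$ and $Q$. The construction first converts a clausal tableau to *hyper* form, which is not a polynomial operation. Special handling of equality is left open. We improve on this theorem in four ways.

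- **Exact conditions.** For arbitrary $F$ and $G$, a range-restricted interpolant exists iff an explicit entailment $F^\circ\models G^\circ$ holds (Theorem 6). For query reformulation no side conditions are needed (Corollary 5). The third part of the theorem in [18] is false as stated (Example 7).
- **Polynomial construction.** Any closed clausal tableau yields the interpolant in polynomial time, without hyper conversion (Theorem 4).
- **Equality.** The exact criterion also holds for function-free logic with equality and constants (Theorem 15).
- **Lower bounds.** The polynomial bound requires sharing of subformulas, and it does not extend to resolution proofs (Theorem 17).

*Structure of the Paper.* Section 2 fixes notation. Section 3 states and proves the main results. Section 4 adds equality, and Sect. 5 gives the lower bounds. Related work and open issues are discussed in Sect. 6.

## 2 Notation and Preliminaries

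### 2.1 Notation

Except in Sect. 4, we work in first-order logic without equality. Formulas are built with $\top,\bot,\neg,\land,\lor,\to$ and quantifiers. Constants count as functions. $\mathit{Var}(\varphi)$ is the set of free variables of $\varphi$. A structure also fixes the values of free variables, and a substructure has to contain these values.

Given $F$ and $G$, a symbol or free variable is *shared* if it occurs in both, and *private* if it occurs in just one. $P^+$ ($P^-$) is the set of predicates that occur positively (negatively) in both. A *Craig-Lyndon interpolant* of $F$ and $G$ is a formula $H$ with $F\models H\models G$ whose functions and free variables are shared, whose positively occurring predicates are in $P^+$, and whose negatively occurring predicates are in $P^-$.

*Size* is the number of symbol occurrences. If a formula is represented as a *DAG*, repeated subformulas are stored once and each edge counts one.

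### 2.2 Used Notions of Range-Restriction

Bring $\varphi$ into negation normal form (NNF), rename bound variables apart and pull out the quantifiers. By $\mathrm{cnf}(\varphi)$ and $\mathrm{dnf}(\varphi)$ we denote the sets of clauses and of conjunctive clauses obtained from the matrix by distribution. Here $\mathrm{cnf}(\top)=\mathrm{dnf}(\bot)=\emptyset$ and $\mathrm{cnf}(\bot)=\mathrm{dnf}(\top)=\{\emptyset\}$.

**Definition 1** ([15,18]). For a set $X$ of variables, consider these conditions on $\varphi$.

- **(U)** A clause of $\mathrm{cnf}(\varphi)$ that contains a universally quantified variable contains it in a negative literal.
- **(E)** A member of $\mathrm{dnf}(\varphi)$ that contains an existentially quantified variable contains it in a positive literal.
- **(X)** Every member of $\mathrm{dnf}(\varphi)$ contains every $x\in X$ in a positive literal.

The formula is *U-range-restricted* if (U) holds. It is *VGT-range-restricted for $X$* if $\mathit{Var}(\varphi)\subseteq X$ and all three conditions hold. If $X$ is not mentioned, it is $\mathit{Var}(\varphi)$.

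Condition (E) says that $\neg\varphi$ is U-range-restricted. Condition (X) has the following consequence.

> (†) If $\varphi$ is true and $x\in X$, then some atom that contains $x$ and occurs positively in $\varphi$ is true for some values of its bound variables.

The next lemma and its dual for $\mathrm{dnf}$ follow by induction on $\varphi$.

**Lemma 2.** *Let $\varphi^*$ arise from a quantifier-free NNF $\varphi$ by replacing each literal occurrence with a quantifier-free NNF. For each $D^*\in\mathrm{cnf}(\varphi^*)$ there is a $D\in\mathrm{cnf}(\varphi)$ such that $D^*$ is a union of clauses of replacements of literals of $D$, with at least one clause for each literal of $D$.*

**Lemma 3.** *Let $M$ be a substructure of $W$. Assume that each atom occurring negatively in $\varphi$ is false in $W$ whenever one of its variables has a value outside $M$. If $\varphi$ is U-range-restricted and true in $M$, then it is true in $W$.*

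*Proof.* Fix Skolem functions for the prenex form in $M$. Given values in $W$ for the universal variables, replace those outside $M$ with a fixed element of $M$, and compute the existential values from the result. A clause with a universal variable valued outside $M$ has a true negative literal, by (U). Every other clause is true as in $M$. ∎

Let $M^*$ extend $M$ by one element $*$. Functions return $*$ if some argument is $*$, and predicates are false on tuples containing $*$. By Lemma 3, every U-range-restricted formula true in $M$ is true in $M^*$.

### 2.3 Clausal Tableaux

Let $F'$ and $G'$ be $\mathrm{cnf}(F)$ and $\mathrm{cnf}(\neg G)$ with existential variables replaced by Skolem terms, using disjoint Skolem functions. Free variables of $F$ and $G$ are treated here as constants. Instances of clauses of $F'$ and $G'$ are called *$F$-clauses* and *$G$-clauses*.

A *tableau proof* of $F\models G$ is a finite tree whose non-root nodes are labeled with literals, subject to two conditions. The children of each inner node form an $F$-clause, a $G$-clause, or an *atomic cut* $\neg A\lor A$. Each leaf has an ancestor with the complementary label. If an input clause is empty, we admit the lone root as an inner node with that clause.

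Such a proof exists whenever $F\models G$, and every closed clausal tableau can be pruned to one [17]. We assume that it is ground, by substituting a fresh constant for its variables.

## 3 Interpolation and Range-Restriction

### 3.1 Results

**Theorem 4 (Interpolation from Arbitrary Tableaux).** *Let a tableau proof of $F\models G$ of size $s$ be given. A prenex Craig-Lyndon interpolant $H$ with the following properties can be computed in polynomial time.*

*(i) If $F$ is U-range-restricted, then so is $H$.*

*(ii) If $\neg G$ is U-range-restricted, then so is $\neg H$.*

*(iii) Let $F$ be U-range-restricted and $G=K\to Q$, where $K$ is a U-range-restricted sentence and $Q$ is VGT-range-restricted. Assume that for every model of $F$ there is a model of $K$ with the same domain and the same interpretation of the shared symbols. Then $H$ can be chosen VGT-range-restricted for $\mathit{Var}(Q)$.*

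*As a DAG, $H$ has size $O(s^2)$. If all private functions are constants, it has size $O(s)$.*

For sentences, (i) and (ii) together give a VGT-range-restricted interpolant. The assumption in (iii) holds automatically in the two main applications.

**Corollary 5.** *(i) If $F$ is U-range-restricted, $G$ is VGT-range-restricted and $F\models G$, then there is a VGT-range-restricted Craig-Lyndon interpolant.*

*(ii) Let $K$ be a U-range-restricted sentence and $Q$ a VGT-range-restricted query. If $Q$ has any reformulation under $K$ over a target vocabulary, it has a VGT-range-restricted one.*

*Proof.* For (i), take $K=\top$. For (ii), apply Theorem 4(iii) to $K\land Q\models K'\to Q'$. A model of $K\land Q$ becomes a model of $K'$ when each renamed symbol is interpreted like its original. ∎

For arbitrary inputs we relativize. Let $\mathit{Var}(F)=\mathit{Var}(G)=X$. This loses no generality, since variables not wanted in the interpolant can be quantified existentially in $F$ and universally in $G$.

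For a fresh unary predicate $d$, let $\varphi^d$ be the NNF of $\varphi$ with each $\forall y\,\psi$ replaced by $\forall y\,(\neg d(y)\lor\psi)$ and each $\exists y\,\psi$ by $\exists y\,(d(y)\land\psi)$. It satisfies (U) and (E). Write $d(\bar y)$ for $\bigwedge_i d(y_i)$. Let $\mathrm{Cl}(d,\varphi,P)$ be the conjunction of the U-range-restricted sentences

$$
\begin{array}{ll}
\exists y\,d(y), &\\
\forall\bar y\,(d(\bar y)\to d(f(\bar y))) & \text{for each function } f \text{ of } \varphi,\\
\forall\bar y\,(d(f(\bar y))\to d(\bar y)) & \text{for each shared function } f,\\
\forall\bar y\,(p(\bar y)\to d(\bar y)) & \text{for each } p\in P.
\end{array}
$$

With two fresh predicates $d$ and $e$, define

$$F^\circ=\mathrm{Cl}(d,F,P^-)\land d(X)\land F^d,\qquad G^\circ=\mathrm{Cl}(e,G,P^+)\to\big(e(X)\land G^e\big).$$

**Theorem 6 (Exact Conditions).** *Let $F$ and $G$ be any formulas with $\mathit{Var}(F)=\mathit{Var}(G)=X$.*

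*(i) They have a U-range-restricted Craig-Lyndon interpolant iff $F^\circ\models G$.*

*(ii) They have a Craig-Lyndon interpolant that is VGT-range-restricted for $X$ iff $F^\circ\models G^\circ$.*

*In both cases the interpolant is computed from a tableau proof of the entailment, within the bounds of Theorem 4.*

Two examples explain where these results depart from [18].

**Example 7.** Part (iii) of the main theorem of [18] asserts a VGT-range-restricted interpolant when $F$ and $\neg G$ are U-range-restricted, both have the free variables $X$, and three conditions hold:

1. $\mathrm{cnf}(F)$ has no purely negative clause.
2. Each purely negative clause of $\mathrm{cnf}(\neg G)$ contains all of $X$.
3. A member of $X$ that occurs in a clause of $\mathrm{cnf}(\neg G)$ occurs there in a negative literal.

All this holds for $F=G=\neg p\lor q(x)$. Every interpolant is equivalent to $F$, so it has $x$ free and is true when all atoms are false. By (†) it is not VGT-range-restricted. In the proof in [18], an induction hypothesis stated for inner nodes is also applied to leaves.

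**Example 8.** Let $F=\forall x\,(\neg r(f(x))\lor q(x))$ and $G=(\forall y\,r(y))\to q(a)$. The construction of [18] turns the ground interpolant $\neg r(f(a))\lor q(a)$ into $\forall v_1\exists v_2\,(\neg r(v_2)\lor q(v_1))$. This is not U-range-restricted, because the private function $f$ hides the negative occurrence of $a$. The construction below adds the disjunct $\neg r(v_1)$.

### 3.2 Proving Theorem 4: Hyper DAGs

In a hyper tableau, the nodes with negative labels are exactly the leaves [18]. We use a variant that allows sharing.

**Definition 9.** A *hyper DAG* is a finite rooted acyclic graph. Each vertex $v$ carries a set $\Pi(v)$ of atoms and a ground $F$-clause or $G$-clause
$$\neg A_1\lor\dots\lor\neg A_k\lor B_1\lor\dots\lor B_m .$$
It has successors $v_1,\dots,v_m$, not necessarily distinct. We require $\Pi(\text{root})=\emptyset$, $A_i\in\Pi(v)$ and $\Pi(v_j)\subseteq\Pi(v)\cup\{B_j\}$.

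**Lemma 10.** *A tableau proof can be converted in polynomial time into a hyper DAG that has at most one vertex for each inner node, carrying the clause of that node.*

*Proof.* Let $N$ be an inner node with children $N_1,\dots,N_k$ labeled $\neg A_1,\dots,\neg A_k$ and children $N'_1,\dots,N'_m$ labeled $B_1,\dots,B_m$. Introduce *states* $(N,0),\dots,(N,k)$. Put $\Pi(\text{root},0)=\emptyset$ and $\Pi(N,i)=\Pi(N,0)\cup\{A_1,\dots,A_i\}$. For children that are inner nodes put
$$\Pi(N_i,0)=\Pi(N,i-1),\qquad \Pi(N'_j,0)=\Pi(N,k)\cup\{B_j\}.$$
These sets grow along branches, and $\Pi(N,0)$ contains all positive labels on the path to $N$. Define transitions as follows.

- For $1\le i\le k$, the state $(N,i-1)$ has one transition. It leads to $(N_i,0)$ if $N_i$ is an inner node. Otherwise it leads to $(N,i)$, and $A_i\in\Pi(N,0)$ because $A_i$ labels an ancestor of $N_i$. In both cases $\Pi$ is unchanged.
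- The state $(N,k)$ has one transition for each $j$. It leads to $(N'_j,0)$ if $N'_j$ is an inner node. Otherwise $N'_j$ has an ancestor labeled $\neg B_j$, say the $i$-th negative child of a node $L$, and the transition leads to $(L,i)$. Then $\Pi(L,i)=\Pi(L,i-1)\cup\{B_j\}$ and $\Pi(L,i-1)\subseteq\Pi(N,k)$. In both cases $\Pi$ gains at most $B_j$.

Traverse the tableau depth-first, negative children first. Place $(N,i)$ at the moment when $N$ has been entered and its first $i$ negative children are completed. Every transition leads to a later state, so there are no cycles.

The vertices are the states $(N,k)$ whose clause is not a cut. Every other state has a single transition, along which $\Pi$ does not grow. For a cut this is so because its atom is already in $\Pi(N,1)$. Skip these states, and keep what is reachable from $(\text{root},0)$. ∎

Fix such a DAG. Let $F''$ and $G''$ be the sets of its $F$-clauses and $G$-clauses. Say that $F$ *reads* $A$ if $\neg A$ occurs in $F''$, and let $\Pi_F(v)$ be the set of atoms of $\Pi(v)$ that $F$ reads. Use the same terms for $G$. Define

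$$
I(v)=\begin{cases}
\bigvee_j\,(B_j\land I(v_j)) & \text{for an $F$-clause, omitting $B_j$ unless $G$ reads it,}\\[2pt]
\bigwedge_j\,(\neg B_j\lor I(v_j)) & \text{for a $G$-clause, omitting $\neg B_j$ unless $F$ reads $B_j$.}
\end{cases}
$$

Let $I=I(\text{root})$. It is a DAG of size $O(s)$. Its positive literals have predicates in $P^+$ and its negative literals have predicates in $P^-$. Exchanging the two sides replaces $I$ by the NNF of $\neg I$, so each argument below has a dual.

**Lemma 11.** *$F''\models I$ and $G''\models\neg I$.*

*Proof.* We show $F''\cup\Pi_F(v)\models I(v)$ by induction from the sinks. Assume that $F''$ and $\Pi_F(v)$ are true.

If $v$ has an $F$-clause, all $A_i$ are in $\Pi_F(v)$, so some $B_j$ is true. Then $\Pi_F(v_j)$ is true, and hence so is the $j$-th disjunct.

If $v$ has a $G$-clause, consider any $j$. Either $F$ reads $B_j$ and $B_j$ is false, or $\Pi_F(v_j)$ is true. Either way the $j$-th conjunct is true.

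The second claim is dual. ∎

A *U-term* is a ground term whose outermost symbol is a Skolem function of $G'$ or is private to $G$. An *E-term* is a ground term with any other non-shared outermost symbol. Symbols of the first kind do not occur in $F'$, and those of the second kind do not occur in $G'$.

An occurrence of an E-term or U-term is *maximal* if all functions above it are shared. An occurrence of a U-term is *visible* if all functions above it occur in $F$. Dually, an occurrence of an E-term is visible if all functions above it occur in $G$. Maximal occurrences are visible. The converse holds if all private functions are constants. Consider the following property.

> (∗) Each U-term visible in a clause of $F''$ is visible in a negative literal of that clause.

**Lemma 12.** *If $F$ is U-range-restricted, then (∗) holds. If (∗) holds, each U-term visible in a clause $D\in\mathrm{cnf}(I)$ is visible in a negative literal of $D$.*

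*Proof.* An $F$-clause comes from some $C\in\mathrm{cnf}(F)$ by Skolemization and a substitution $\theta$. A visible occurrence of a U-term $t$ is not inside a Skolem term of $F'$, and the outermost symbol of $t$ is not in $F'$. So $t$ is visible in $y\theta$ for a universal variable $y$ of $C$. By (U), $y$ occurs in a negative literal of $C$, with only functions of $F$ above it. This gives (∗).

Next we show by induction that each U-term visible in $D\in\mathrm{cnf}(I(v))$ is visible in a negative literal of $D$ or in an atom of $\Pi_F(v)$. At the root this is the second claim.

If $v$ has an $F$-clause, $D$ is a union of sets, one for each $j$, each of which is $\{B_j\}$ or a clause of $\mathrm{cnf}(I(v_j))$. By (∗), a U-term visible in $B_j$ is visible in some $A_i\in\Pi_F(v)$. The other literals are then covered by the induction hypothesis and $\Pi_F(v_j)\subseteq\Pi_F(v)\cup\{B_j\}$.

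If $v$ has a $G$-clause, $D$ is a clause of some $\mathrm{cnf}(I(v_j))$, with $\neg B_j$ added if $F$ reads $B_j$. The induction hypothesis suffices, because $B_j\in\Pi_F(v_j)$ only if $F$ reads $B_j$. ∎

### 3.3 Proving Theorem 4: Lifting

We extend the lifting method of [9,17] by additional literals that restrict hidden terms.

List the terms that have a maximal occurrence in $I$, with proper subterms first. Take a fresh variable $v_t$ for each listed term $t$. The *prefix* quantifies these variables in list order, existentially for E-terms and universally for U-terms. For an atom $B$ of $I$, let $\hat B$ be $B$ with each maximal occurrence of a term $t$ replaced by $v_t$.

If (∗) holds, let $S$ be the set of listed U-terms that have a visible but non-maximal occurrence in $I$. Otherwise let $S=\emptyset$. For $t\in S$, let $\mathit{neg}_t$ be the conjunction of the formulas
$$\forall\bar y\,\neg B_{u\mapsto t},$$
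one for each negative literal $\neg B$ of $I$ and each term $u$ maximal in $B$ such that $t$ is visible in $u$. The case $u=t$ is included. Here $B_{u\mapsto t}$ is $B$ with the maximal occurrences of $u$ replaced by $v_t$, and the other maximal terms replaced by fresh variables $\bar y$.

Dually, define a set $S'$ of E-terms and, for $t\in S'$, a disjunction $\mathit{pos}_t$ of formulas $\exists\bar y\,B_{u\mapsto t}$ obtained from the positive literals of $I$. Replace the literals of $I$ by

$$
\neg B\ \mapsto\ \neg\hat B\lor\!\!\bigvee_{t\in S\text{ visible in }B}\!\!\mathit{neg}_t,
\qquad
B\ \mapsto\ \hat B\land\!\!\bigwedge_{t\in S'\text{ visible in }B}\!\!\mathit{pos}_t .
$$

Let $H_0$ be the result under the prefix. The quantifiers on the variables $\bar y$ can be moved to the end of the prefix without undoing the sharing. Indeed, if a context is monotone in a subformula, then for fixed values of everything else it is constant or the identity in that subformula.

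An atom $B$ of length $|B|$ contributes at most $|B|$ atoms $B_{u\mapsto t}$ for each polarity, each of length at most $|B|$. So $H_0$ has DAG size $O(s^2)$. If all private functions are constants, then $S=S'=\emptyset$ and the size is $O(s)$.

**Lemma 13.** *$H_0$ is a Craig-Lyndon interpolant that satisfies Theorem 4(i) and (ii).*

*Proof.* The vocabulary conditions hold by construction.

*$H_0$ entails $G$.* Dropping the conjuncts $\mathit{pos}_t$ weakens $H_0$, so we may ignore them. Let $M\models\neg G$, expanded to a model of $G'$. We choose values for the universal variables of the prefix, against arbitrary choices for the existential ones, such that the matrix is false.

Define a value $\mathit{val}(t)$ for ground terms by recursion. Call $t\in S$ *idle* if $\mathit{neg}_t$ is true when $v_t$ has the value $\mathit{val}(t)$.

- If $f(\bar t)$ is not an E-term, its value is $f^M(\mathit{val}(\bar t))$.
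- If an idle term is visible in the E-term $u$, then $\mathit{val}(u)=\mathit{val}(t)$ for the first such term $t$ in the list. We call $u$ *overridden*.
- Any other E-term $u$ gets the value chosen for $v_u$ if it is listed, and a fixed value otherwise.

For a listed U-term $t$ we choose $v_t=\mathit{val}(t)$. This depends only on choices for proper subterms, which come earlier in the prefix.

Give each ground atom $p(\bar t)$ the truth value $p^M(\mathit{val}(\bar t))$. Since $\mathit{val}$ respects all functions of $G'$, this assignment satisfies $G''$. By Lemma 11 it falsifies some $D\in\mathrm{cnf}(I)$.

No idle term $t$ is visible in $D$. Otherwise, by Lemma 12, $t$ is visible in a term $u$ that is maximal in some $\neg B\in D$. Either $u=t$ or $u$ is overridden. In both cases $\mathit{val}(u)=\mathit{val}(t')$ for an idle $t'$ visible in $u$. Then the conjunct $\forall\bar y\,\neg B_{u\mapsto t'}$ of $\mathit{neg}_{t'}$ shows that $B$ is false. This contradicts the falsity of $D$.

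Hence no term maximal in $D$ is overridden, and $v_u$ has the value $\mathit{val}(u)$ for every such term $u$. Also, all formulas $\mathit{neg}_t$ attached to literals of $D$ are false. So the replacements of all literals of $D$ are false, and so is the matrix.

The proof of $F\models H_0$ is dual.

*Property (i).* Let $F$ be U-range-restricted. The universal variables $\bar y$ occur only in negative literals. Let a universal $v_t$ occur in a positive literal of $D^*\in\mathrm{cnf}(H_0)$, and take $D\in\mathrm{cnf}(I)$ as in Lemma 2. The formulas $\mathit{pos}_u$ have no universal variables, so $t$ is maximal in $D$. By Lemma 12, $t$ is visible in some $\neg A\in D$.

If $t$ is maximal in $A$, then $\neg\hat A\in D^*$ contains $v_t$. Otherwise $t\in S$, and $D^*$ includes a clause of $\mathit{neg}_t$, which is a negative literal containing $v_t$.

Property (ii) is dual. ∎

### 3.4 Free Variables and Exact Conditions

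Assume the hypotheses of Theorem 4(iii) and put $X=\mathit{Var}(Q)$. Then $\neg G$ is U-range-restricted, so $H_0$ satisfies (U) and (E). For each positive literal $B$ of $H_0$, let $B^\exists$ be $B$ with its bound variables renamed freshly and quantified existentially. Let $\gamma_x$ be the disjunction of those $B^\exists$ that contain $x$.

**Lemma 14.** *$F\models\gamma_x$ for each $x\in X$.*

*Proof.* Otherwise $H_0\land\neg\gamma_x$ is true in some model of $F$. It uses only shared symbols, so it is also true in a model $M$ of $K$.

Let $H_1$ be $H_0$ with the positive literals containing $x$ replaced by $\bot$ and the negative ones by $\top$. Since $\gamma_x$ is false in $M$, those positive literals are always false there, so $H_1$ is true in $M$. Each clause of $H_1$ is a clause of $H_0$ with some positive literals removed. Hence $H_1$ is U-range-restricted, and both $H_1$ and $K$ are true in $M^*$.

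Now give $x$ the value $*$. This does not affect $H_1$ or $K$, and it makes all atoms containing $x$ false. So $H_0$ agrees with $H_1$ and is true, while $Q$ is false by (†). This contradicts $H_0\models K\to Q$. ∎

*Proof of Theorem 4.* For (i) and (ii) take $H_0$. For (iii) take
$$H=H_0\land\bigwedge_{x\in X}\gamma_x,$$
or $\bot$ if some $\gamma_x$ is empty. By Lemma 14 this is an interpolant. The added conjuncts establish (X). They preserve (U) and (E), since their bound variables are existential and occur only positively. Each $B^\exists$ is stored once, so the size grows by a constant factor. All steps take polynomial time. ∎

*Proof of Theorem 6.* We prove (ii). The proof of (i) is the part of the argument that concerns $F$ and $d$.

Assume $F^\circ\models G^\circ$. The formula $F^\circ$ is U-range-restricted, and $e(X)\land G^e$ is VGT-range-restricted. Every structure satisfies $\mathrm{Cl}(e,G,P^+)$ once $e$ is interpreted as the whole domain. So Theorem 4(iii) gives an interpolant $H$ of $F^\circ$ and $G^\circ$. This pair has the same shared vocabulary and the same sets $P^\pm$ as $F$ and $G$. Interpreting $d$ and $e$ as the whole domain shows $F\models H\models G$.

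Conversely, let $H$ be an interpolant as stated and let $W\models F^\circ$. The $d$-part of $W$ is a substructure for the vocabulary of $F$. It satisfies $F$ and hence $H$. Consider an atom that occurs negatively in $H$ and is true in $W$. Its predicate is in $P^-$, so its arguments lie in $d$. Its functions are shared, so the values of all its variables lie in $d$. Lemma 3 gives $W\models H$.

Now suppose that also $W\models\mathrm{Cl}(e,G,P^+)$. In the same way, a true atom that occurs positively in $H$ has all its variables valued in $e$. By (†), $e(X)$ holds. If $G$ were false in the $e$-part, then $\neg H$ would be true there, and by Lemma 3 also in $W$. Hence $G^e$ holds, and $W\models G^\circ$. ∎

## 4 Equality

In this section equality is a logical symbol, exempt from the polarity conditions, and the only functions are constants. Following [15], a *guard atom* is an atom with an ordinary predicate, or an equation between a variable and a constant. An equation between two variables is not a guard atom.

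The positive and negative literals demanded in Definition 1 must now have guard atoms. Statement (†) and Lemma 3 then hold with "guard atom" for "atom", with the same proofs.

**Theorem 15.** *In this setting, let $\mathit{Var}(F)=\mathit{Var}(G)=X$.*

*(i) A Craig-Lyndon interpolant that is VGT-range-restricted for $X$ exists iff $F^\circ\models G^\circ$, and it can then be constructed effectively.*

*(ii) This entailment holds if $F\models G$, both $F$ and $\neg G$ are U-range-restricted, and either $X=\emptyset$ or $G$ is VGT-range-restricted.*

*Proof.* (i) Necessity is proven as in Theorem 6. For sufficiency assume $F^\circ\models G^\circ$. For $\sigma\in\{+,-\}$ let $\mathit{act}^\sigma(y)$ be the disjunction of the equations $y=c$ for shared constants $c$ and of all formulas $\exists\bar z\,p(z_1,\dots,y,\dots,z_n)$ with $p\in P^\sigma$.

*Step 1: $F\models\mathit{act}^+(x)$ for $x\in X$.* Suppose that $M\models F\land\neg\mathit{act}^+(x)$. Add a new element that is in no relation, and let it be the value of the private constants of $G$. Let $d$ be the old domain, and let $e$ contain everything except the value of $x$. Then $F^\circ$ is true and $G^\circ$ is false, a contradiction.

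*Step 2: an equality-free problem.* The *$\sigma$-messages* are the formulas $p(\bar y)$ with $p\in P^\sigma$ and the two formulas
$$y_1=y_2\land\mathit{act}^\sigma(y_1)\land\mathit{act}^\sigma(y_2),\qquad y_1\ne y_2\land\mathit{act}^\sigma(y_1)\land\mathit{act}^\sigma(y_2).$$
Take a fresh predicate $m^\sigma_\varphi$ for each $\sigma$-message $\varphi$. Let $[\varphi]_\sigma$ be $\varphi$ with its predicates replaced by fresh copies indexed with $\sigma$, equality replaced by a fresh predicate $\approx_\sigma$, and quantifiers relativized to a fresh predicate $d_\sigma$. Put $E_+=F$ and $E_-=\neg G$. Let $\Phi_\sigma$ be the conjunction of:

- $[E_\sigma]_\sigma$, $\exists y\,d_\sigma(y)$, and $d_\sigma(c)$ for each constant or free variable $c$ of $E_\sigma$;
- $[\varphi]_\sigma$ for the equality axioms $\varphi$ over the predicates of $E_\sigma$;
- $\forall\bar y\,(d_\sigma(\bar y)\land[\varphi]_\sigma\to m^\sigma_\varphi(\bar y))$ for each $\sigma$-message $\varphi$;
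- $\forall\bar y\,(m^{-\sigma}_\varphi(\bar y)\to d_\sigma(\bar y)\land[\varphi]_\sigma)$ for each $(-\sigma)$-message $\varphi$.

Both $\Phi_+$ and $\Phi_-$ are equality-free and U-range-restricted.

*Step 3: $\Phi_+\land\Phi_-$ is unsatisfiable.* Suppose it has a model. The quotients $M=d_+/{\approx_+}$ and $N=d_-/{\approx_-}$, with quotient maps $\mu$ and $\nu$, satisfy $F$ and $\neg G$. If a $+$-message holds of $\mu(\bar w)$ in $M$, then $\bar w$ lies in $d_-$ and the message holds of $\nu(\bar w)$ in $N$. The same applies to $-$-messages in the other direction. Put
$$Z_+=\{w\in d_+: M\models\mathit{act}^+(\mu w)\},\qquad Z_-=\{w\in d_-: N\models\mathit{act}^-(\nu w)\}.$$
The equality messages for pairs $(w,w)$ show that both sets lie in $d_+\cap d_-$.

For $w,w'\in Z_+\cup Z_-$ we have $\mu w=\mu w'$ iff $\nu w=\nu w'$. If both are in the same $Z_\sigma$, this follows from the equality and inequality messages. Let $w\in Z_+$ and $w'\in Z_-$. Then $\mu w=\mu w'$ implies $w'\in Z_+$, and $\nu w=\nu w'$ implies $w\in Z_-$, so either equation leads back to the first case.

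We may therefore identify $\mu w$ with $\nu w$ for $w\in Z_+\cup Z_-$, keeping $M$ and $N$ otherwise disjoint. The shared constants and, by Step 1, the variables $X$ have values in $Z_+$, so $M$ and $N$ agree on them. The remaining messages give $p^M\subseteq p^N$ for $p\in P^+$ and $p^N\subseteq p^M$ for $p\in P^-$.

Define $W$ on the union of the two domains, with $d$ the domain of $M$, $e$ the domain of $N$, and the given values of constants and free variables. Let $p^W$ consist of $p^M$ if $p$ occurs positively in $F$, together with $p^N$ if $p$ occurs negatively in $G$. If $p$ occurs negatively in $F$, then $p^W\subseteq p^M$. If $p$ occurs positively in $G$, then $p^W\subseteq p^N$. By monotonicity, $W$ satisfies $F^\circ$ and falsifies $G^\circ$, a contradiction.

*Step 4: the interpolant.* Theorem 4 gives an interpolant $H_0$ of $\Phi_+$ and $\neg\Phi_-$ that satisfies (U) and (E). Its only predicates are the $m^\sigma_\varphi$, which occur with polarity $\sigma$. Substitute $\varphi$ for $m^\sigma_\varphi$ and conjoin $\mathit{act}^+(x)$ for all $x\in X$.

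A model of $E_\sigma$ yields a model of $\Phi_\sigma$ in which $d_\sigma$ is the whole domain, $\approx_\sigma$ is equality, and each message predicate means its message. Together with Step 1, this shows that the result is a Craig-Lyndon interpolant of $F$ and $G$.

Every clause of a negated message contains each of its argument variables in a negative guard literal. Its new variables are universal and occur only in negative guard literals. An unnegated message brings no new universal variables. So (U) is preserved by Lemma 2, and dually (E) is preserved. The final conjuncts give (X).

(ii) Suppose that $W$ satisfies $F^\circ$ and falsifies $G^\circ$. Shrink each predicate $p$ to its tuples within $d$ if it occurs negatively in $F$, and to its tuples within $e$ if it occurs positively in $G$. Call the result $W'$.

On tuples within $d$, only predicates that occur positively in $G$ and are not in $P^+$ have changed. These do not occur positively in $F$, so $F^d$ stays true. Lemma 3 gives $W'\models F$.

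If some $x\in X$ has its value outside $e$, then $G$ is false in $W'$ by (†). Otherwise $G^e$ is false in $W$. By the symmetric argument it stays false in $W'$, and Lemma 3 gives $W'\models\neg G$. Both cases contradict $F\models G$. ∎

Equality and proper function symbols cannot be admitted together under this definition.

**Example 16.** The sentences $F=r(c)\land\forall x\,(\neg r(f(x))\lor q(x))$ and $G=\forall x\,(\neg r'(x)\lor f(x)\ne c\lor q(x))$ are VGT-range-restricted, and $F\models G$. Taking $r=\{c\}$, and $r'$ true everywhere, shows that every interpolant is equivalent to $\forall x\,(f(x)\ne c\lor q(x))$. This sentence is not preserved under extensions. But $P^-=\emptyset$, so by Lemma 3 a U-range-restricted Craig-Lyndon interpolant would be.

## 5 Lower Bounds

The following bounds apply to every interpolation method and already to U-range-restriction, the weakest of our requirements. Call $H$ *admissible* if it is a Craig-Lyndon interpolant that is logically equivalent to some U-range-restricted formula.

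**Theorem 17.** *There are two families of VGT-range-restricted sentences $F\models G$ without functions or equality, of size at most $s$ for unbounded $s$, that have ordinary Craig-Lyndon interpolants of size $O(s)$ and the following properties.*

*(i) In the first family there is a tableau proof of size at most $s$, but every admissible interpolant, written without sharing, has size at least $2^{s/\mathrm{polylog}\,s}$.*

*(ii) In the second family there is a resolution refutation of ground instances of $F'$ and $G'$ of size at most $s$, but every admissible interpolant has DAG size at least $2^{s^\varepsilon}$, for a constant $\varepsilon>0$.*

Unfolding the linear-size DAG of Theorem 4 gives a formula of size $2^{O(s)}$. So (i) is optimal up to the polylogarithmic factor. A hyper tableau is a tree-shaped hyper DAG and here yields an interpolant of linear size without sharing. Hence every hyper tableau for the first family has size $2^{s/\mathrm{polylog}\,s}$, and no hyper conversion is polynomial.

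### 5.1 From Interpolants to Monotone Circuits

Let $\Gamma(\bar w,\bar q)$ and $\Delta(\bar z,\bar q)$ be jointly unsatisfiable sets of propositional clauses. Assume that each $q_i$ occurs in $\Gamma$, only positively there, and only negatively in $\Delta$. With $\ell$ ranging over the literals on $\bar w$, put

$$F=\Gamma\land\bigwedge_\ell\forall x\,\big(y_\ell(x)\leftrightarrow p(x)\land\ell\big),\qquad G=\neg\exists\bar x\,\Big(\bigwedge_j r(x_j)\land\Delta(p(\bar x),\bar q)\Big).$$

Here $p(x_j)$ replaces $z_j$. Each equivalence is written as the three clauses $\neg y_\ell(x)\lor p(x)$, $\neg y_\ell(x)\lor\ell$ and $\neg p(x)\lor\neg\ell\lor y_\ell(x)$. Both sentences are VGT-range-restricted, and $\forall\bar x\,\neg\Delta(p(\bar x),\bar q)$ is a Craig-Lyndon interpolant of linear size.

Let $b_j$ be the Skolem constant for $x_j$. Write $z_j$ for $p(b_j)$ and $[\ell z_j]$ for $y_\ell(b_j)$. The ground instances then include $\Gamma$, $\Delta$ and the definitions $[\ell z_j]\leftrightarrow\ell\land z_j$. Thus a proof can use conjunctions of private information from both sides.

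**Lemma 18.** *An admissible interpolant of DAG size $h$ yields a monotone circuit in $\bar q$ of size $O(h)$ that is 1 wherever $\Gamma$ is satisfiable and 0 wherever $\Delta$ is satisfiable. If the interpolant has no sharing, the circuit is a formula.*

*Proof.* For given values of $\bar q$, let $M$ be the one-element structure with these values in which $p$ is true. In $M$, quantifiers are vacuous and all $p$-atoms are true. Since $\bar q$ occurs only positively in $H$, pushing negations inward gives a monotone circuit for the value of $H$ in $M$.

If $\Gamma$ is satisfiable at $\bar q$, then $M$ expands to a model of $F$, so $H$ is true in $M$.

Suppose that $\Delta$ is satisfied by $\bar z$ at $\bar q$. In $M^*$, make $r$ true everywhere, and let $x_j$ be the old element if $z_j$ is true and $*$ otherwise. This falsifies $G$, so $H$ is false in $M^*$. By Lemma 3 it is false in $M$. ∎

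### 5.2 Tableau Proofs

*Proof of Theorem 17(i).* Take any monotone circuit with fan-in two and output gate $o$, counting its inputs as gates. Let $\Gamma$ and $\Delta$ consist of the unit clauses $w_o$ and $z_o$, respectively, and the clausal forms of the following implications.

| Gate $g$ | in $\Gamma$ | in $\Delta$ |
|---|---|---|
| $h\land k$ | $w_g\to w_h\land w_k$ | $z_g\to z_h\lor z_k$ |
| $h\lor k$ | $w_g\to w_h\lor w_k$ | $z_g\to z_h\land z_k$ |
| input $q_i$ | $w_g\to q_i$ | $z_g\to\neg q_i$ |

Then $\Gamma$ is satisfiable exactly where the circuit is 1, and $\Delta$ exactly where it is 0. By Lemma 18, an admissible interpolant without sharing gives a monotone formula for the same function.

Put $Y_g=[w_gz_g]$. Each of the following clauses is entailed by a bounded number of ground clauses of bounded size: $Y_o$; $\neg Y_g$ for an input $g$; and $\neg Y_g\lor Y_h\lor Y_k$ for a gate $g$ with arguments $h,k$.

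Build a tableau by cutting on the $Y_g$ in topological order, always continuing below $\neg Y_g$. Each branch ending in $Y_g$ closes with a subtableau of bounded size, and so does the final branch, which contains $\neg Y_o$. The tableau is linear in the circuit. (If cuts are unwanted, add the clauses $\neg y_\ell(x)\lor y_\ell(x)$ to $F$.)

It remains to choose the circuit. We use the following result of de Rezende et al. [14], their lower bound for pebbling formulas composed with the equality gadget.

> There are acyclic graphs with $n$ vertices, in-degree at most two and a single sink, and numbers $k=\mathrm{polylog}\,n$, such that the following task needs $\Omega(n/\log n)$ bits of deterministic communication. Two players hold maps $a$ and $b$ from the vertices to $[k]$. They must either name a vertex at which $a$ and $b$ differ although they agree at all its predecessors, or report that $a$ and $b$ agree at the sink.

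Take the generation circuit, as in [13,14], with gates and output

$$g_{v,i}=\bigvee_{\bar\jmath}\Big(q_{v,i,\bar\jmath}\land\bigwedge_{u\in\mathrm{pred}(v)}g_{u,j_u}\Big),\qquad \bigvee_i\,(q_i\land g_{\mathrm{sink},i}),$$

where $i\in[k]$ and $\bar\jmath$ ranges over the maps $\mathrm{pred}(v)\to[k]$. Its size is $O(nk^3)$.

Given $a$, make $q_{v,i,\bar\jmath}$ true iff $i=a(v)$ and $\bar\jmath$ agrees with $a$, and make $q_i$ true iff $i=a(\mathrm{sink})$. By induction all $g_{v,a(v)}$ are true, so the output is 1.

Given $b$, make $q_{v,i,\bar\jmath}$ false iff $i\ne b(v)$ and $\bar\jmath$ agrees with $b$, and make $q_i$ false iff $i=b(\mathrm{sink})$. By induction $g_{v,i}$ is false for $i\ne b(v)$, so the output is 0.

An input variable that is true for $a$ and false for $b$ solves the task. A monotone formula of size $L$ can be balanced to depth $O(\log L)$ [16], and then yields a protocol that finds such a variable with $O(\log L)$ bits [10]. Hence $L\ge 2^{\Omega(n/\log n)}$, while $s=n\,\mathrm{polylog}\,n$. ∎

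### 5.3 Resolution Proofs

We use two published results. Bonet and Galesi [4] give 3-CNFs $\Psi$ in $n$ variables that have resolution refutations of polynomial size but require resolution width $\Omega(\sqrt n)$.

For the second, consider this task: given $z\in[m]^n$ and $w\in\{0,1\}^{n\times m}$, name a clause of $\Psi$ falsified by $(w_{i,z_i})_{i\le n}$. A *rectangle DAG* for it has out-degree at most two and a product set of pairs $(z,w)$ at each vertex. The root has all pairs, the set of an inner vertex is covered by those of its successors, and each sink names a clause that is correct for its whole set. Garg et al. [8] prove that for $m=n^c$, with $c$ a sufficiently large constant, every rectangle DAG has size $n^{\Omega(\omega)}$, where $\omega$ is the resolution width of $\Psi$.

*Proof of Theorem 17(ii).* For a literal $\ell$ of $\Psi$, let $i(\ell)$ be the index of its variable, and let $\ell^j$ be the literal of the same sign on $w_{i(\ell),j}$. For each $C\in\Psi$ and each map $\bar\jmath:C\to[m]$, put

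$$q_{C,\bar\jmath}\lor\bigvee_{\ell\in C}\ell^{j_\ell}\ \text{ into }\Gamma,\qquad \neg q_{C,\bar\jmath}\lor\bigvee_{\ell\in C}\neg z_{i(\ell),j_\ell}\ \text{ into }\Delta.$$

Add to $\Delta$ the clauses $\bigvee_j z_{i,j}$ and $\neg z_{i,j}\lor\neg z_{i,j'}$ for $j\ne j'$.

*The refutation.* Put $Y_{\ell,j}=[\ell^j z_{i(\ell),j}]$. For a clause $D$ on the variables of $\Psi$, let $D^\sharp=\bigvee_{\ell\in D}\bigvee_j Y_{\ell,j}$.

Let $C\in\Psi$. Resolving on $q_{C,\bar\jmath}$ and then with the definitions gives
$$\bigvee_{\ell\in C}\big(\neg z_{i(\ell),j_\ell}\lor Y_{\ell,j_\ell}\big)$$
for each $\bar\jmath$. Resolving these with the clauses $\bigvee_j z_{i,j}$ gives $C^\sharp$, in $O(m^3)$ steps altogether.

Each clause $\neg Y_{\ell,j}\lor\neg Y_{\bar\ell,j'}$, where $\bar\ell$ is the complement of $\ell$, has a derivation of bounded length. It follows from the definitions alone if $j=j'$, and with $\neg z_{i,j}\lor\neg z_{i,j'}$ otherwise.

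Now consider a resolution step on $D\lor\ell$ and $D'\lor\bar\ell$. From $(D\lor\ell)^\sharp$ and these binary clauses, derive $D^\sharp\lor\neg Y_{\bar\ell,j'}$ for each $j'$. Resolving with $(D'\lor\bar\ell)^\sharp$ gives $(D\lor D')^\sharp$. This takes $O(m^2)$ steps. So the short refutation of $\Psi$ translates into one of size $s=n^{O(1)}$.

*The lower bound.* Given $w$, let $\bar q^{\,w}$ make $q_{C,\bar\jmath}$ true iff all $\ell^{j_\ell}$ with $\ell\in C$ are false. Given $z\in[m]^n$, let $\bar q^{\,z}$ make $q_{C,\bar\jmath}$ false iff $j_\ell=z_{i(\ell)}$ for all $\ell\in C$. Then $\Gamma$ is satisfiable at $\bar q^{\,w}$ and $\Delta$ at $\bar q^{\,z}$.

Take the circuit from Lemma 18, with fan-in two and without constants. Assign to each gate $g$ the set
$$\{z: g(\bar q^{\,z})=0\}\times\{w: g(\bar q^{\,w})=1\}.$$
The output gate gets all pairs, and the set of a gate is covered by those of its arguments. On the set of an input $q_{C,\bar\jmath}$, the clause $C$ is falsified. This is a rectangle DAG, so $h\ge n^{\Omega(\sqrt n)}$, which is at least $2^{s^\varepsilon}$ for a suitable $\varepsilon$ and large $n$. ∎

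## 6 Conclusion

We close with related work and open issues. The closest work is [18]. The hyper property, the recursion for the ground interpolant and the form of the invariant in Lemma 12 are adapted from there. Read from its sinks, a hyper DAG is essentially a negative hyperresolution refutation. Lemma 10 is thus akin to the simulation of tree-like resolution by negative resolution; see [5] for a comparison of these refinements. Replacing the atoms that contain a variable by a truth value, as in Lemma 14, is a device of [15].

For relational formulas with explicitly relativized quantifiers, Otto [12] proved a Lyndon interpolation theorem. Versions for databases, effective for a suitable tableau calculus, are developed in [3] and surveyed in [2]. Relativizing to two domains in Theorems 6 and 15 follows this tradition. Franconi et al. [7] obtain safe-range reformulations from domain independent inputs. Their results anticipate the function-free case of Corollary 5(ii), but do not concern polarity.

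Ordinary resolution has feasible monotone interpolation [11], whereas resolution with conjunctions of two literals does not [1]. The lower bounds of Sect. 5 rest on the same contrast. The atoms $[\ell z_j]$ put such conjunctions into the proof, and range-restriction forces the interpolant to yield a monotone circuit nonetheless.

Three issues remain open. For ground resolution, a gap remains between $2^{s^\varepsilon}$ and the bound $2^{O(s)}$ obtained by expanding the proof into a tableau with cuts. Both lower bounds use Lyndon's polarity condition, and we have no unconditional bound for plain Craig interpolants. Finally, with equality our construction starts from a proof for the encoded problem $\Phi_+\land\Phi_-$, and we do not know a polynomial bound in terms of a tableau proof of $F\models G$ with the usual equality axioms.

## References

1. Atserias, A., Bonet, M.L., Esteban, J.L.: Lower bounds for the weak pigeonhole principle and random formulas beyond resolution. Inf. Comput. 176(2), 136–152 (2002)
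2. Benedikt, M.: Interpolation and query rewriting. arXiv:2606.15737 (2026)
3. Benedikt, M., Leblay, J., ten Cate, B., Tsamoura, E.: Generating Plans from Proofs: The Interpolation-based Approach to Query Reformulation. Morgan & Claypool (2016)
4. Bonet, M.L., Galesi, N.: Optimality of size-width tradeoffs for resolution. Comput. Complex. 10(4), 261–276 (2001)
5. Buresh-Oppenheim, J., Pitassi, T.: The complexity of resolution refinements. J. Symb. Log. 72(4), 1336–1352 (2007)
6. Craig, W.: Three uses of the Herbrand-Gentzen theorem in relating model theory and proof theory. J. Symb. Log. 22(3), 269–285 (1957)
7. Franconi, E., Kerhet, V., Ngo, N.: Exact query reformulation over databases with first-order and description logics ontologies. J. Artif. Intell. Res. 48, 885–922 (2013)
8. Garg, A., Göös, M., Kamath, P., Sokolov, D.: Monotone circuit lower bounds from resolution. Theory Comput. 16(13), 1–30 (2020)
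9. Huang, G.: Constructing Craig interpolation formulas. In: COCOON '95. LNCS 959, pp. 181–190 (1995)
10. Karchmer, M., Wigderson, A.: Monotone circuits for connectivity require super-logarithmic depth. SIAM J. Discrete Math. 3(2), 255–265 (1990)
11. Krajíček, J.: Interpolation theorems, lower bounds for proof systems, and independence results for bounded arithmetic. J. Symb. Log. 62(2), 457–486 (1997)
12. Otto, M.: An interpolation theorem. Bull. Symb. Log. 6(4), 447–462 (2000)
13. Raz, R., McKenzie, P.: Separation of the monotone NC hierarchy. Combinatorica 19(3), 403–435 (1999)
14. de Rezende, S.F., Meir, O., Nordström, J., Pitassi, T., Robere, R., Vinyals, M.: Lifting with simple gadgets and applications to circuit and proof complexity. In: FOCS 2020. arXiv:2001.02144
15. Van Gelder, A., Topor, R.W.: Safety and translation of relational calculus queries. ACM Trans. Database Syst. 16(2), 235–278 (1991)
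16. Wegener, I.: Relating monotone formula size and monotone depth of Boolean functions. Inf. Process. Lett. 16(1), 41–42 (1983)
17. Wernhard, C.: Craig interpolation with clausal first-order tableaux. J. Autom. Reason. 65(5), 647–690 (2021)
18. Wernhard, C.: Range-restricted and Horn interpolation through clausal tableaux. In: TABLEAUX 2023. arXiv:2306.03572
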